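# Kirillov's orbit method: universality beyond the admissible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an admissible restriction of a discrete series representation, the orbits in the image of the moment map form a convex polyhedron. We show that without admissibility every finite union of rational polytopes occurs as an affine slice of this image and of the branching law, although the reduced spaces involved are compact. We also prove that deciding whether one elliptic orbit lies in the projection of another is NP-hard.

## 1. Introduction

Let $G\subset G'$ be connected real reductive groups with compact Cartan subgroups. The discrete series $\pi_{\mathcal O'}$ of $G'$ are indexed by the regular admissible elliptic coadjoint orbits $\mathcal O'$. Kirillov's rule relates the multiplicity $[\pi_{\mathcal O}:\pi_{\mathcal O'}]$ of a discrete series of $G$ in $\pi_{\mathcal O'}|_G$ to the reduced space
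$$\mathcal O'/\!\!/\mathcal O=\Phi^{-1}(\mathcal O)/G ,$$
where $\Phi:\mathcal O'\to\mathfrak g^*$ is the projection. The first question about this space is whether it is empty. The answer is given by linear inequalities in the following situations.

1. *The groups are compact.* The image of $\Phi$ meets a Weyl chamber in a convex polytope [9], whose inequalities are known [2, 15]. For linear actions, membership in the moment polytope lies in NP $\cap$ coNP [3], although occurrence of a given representation can be NP-hard [8].
2. *The orbits and the subgroup are of holomorphic type.* Convexity holds, and Horn's problem has been solved in this setting [4, 14].
3. *The restriction is admissible.* For semisimple $G$, Paradan [13] proved that the multiplicity is the $\mathrm{spin}^c$ index of $\mathcal O'/\!\!/\mathcal O$. The image of $\Phi$ is again a convex polyhedron, contained in one chamber [17], [13, Proposition 5.2].

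Non-convex answers are known outside these cases. For $U(p,q)\supset U(p-1,q)$ the discrete spectrum is a union of interlacing patterns, as conjectured in [5] and proved by He [7]. The corresponding geometry of orbits is studied in [11]. The multiplicative Horn problem in $PU(2,1)$ has a union of five polytopes as its solution [10].

One may hope that a weaker form of convexity, or a system of inequalities of Horn type, survives in general. Our main result shows that no restriction on the shape of such unions survives.

**Theorem 1.1.** *Let $P_1,\dots,P_r\subset\mathbb R^d$ be compact convex polytopes with rational vertices and non-empty interiors. There exist*

- *a closed connected reductive subgroup $G$ of some $G'=SU(2,2)^n$,*
- *a regular admissible elliptic orbit $\mathcal O'$ of $G'$,*
- *an injective affine map $\mu$ from $\mathbb R^d$ into one chamber of regular elliptic elements of $\mathfrak g^*$,*

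*such that the orbits $\mathcal O_x=G\mu(x)$ have the following properties.*

1. *The space $\mathcal O'/\!\!/\mathcal O_x$ is compact. It is non-empty if and only if $x\in P_1\cup\dots\cup P_r$.*
2. *Let $k\ge1$ and $x\in\frac1k\mathbb Z^d$. The orbit $k\mathcal O_x$ is admissible and $[\pi_{k\mathcal O_x}:\pi_{k\mathcal O'}]$ is finite. This multiplicity is non-zero if and only if $x$ lies in the interior of some $P_j$.*

The second result concerns the existence of Horn-type criteria. Put $S=SU(1,2)$ and $H=S(U(1)\times U(1,2))\subset SU(2,2)$, and let $Z$ be the centre of $H$, which is a circle. An integer matrix $M$ with $n$ columns defines a subgroup
$$G_M=S^n\cdot T_M\subset H^n ,$$
where $T_M\subset Z^n$ is the torus whose Lie algebra is spanned by the rows of $M$.

**Theorem 1.2.** *There are fixed regular admissible elliptic orbits $\mathcal R$ of $SU(2,2)$ and $\mathcal Q$ of $H$ with the following property. Let $\mathcal O_M$ be the projection of $\mathcal Q^n$ to $\mathfrak g_M^*$. Each of the two problems below, with input $M$, is NP-complete.*

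1. *Does $\mathcal O_M$ lie in the projection of $\mathcal R^n$?*
2. *Does $\pi_{\mathcal O_M}$ occur in $\pi_{\mathcal R^n}|_{G_M}$?*

*They remain NP-complete when each row of $M$ consists of three ones and otherwise zeros.*

In the compact case, an orbit outside the image is detected by one inequality that is easy to verify. Unless NP $=$ coNP, Theorem 1.2 excludes any such description for real reductive pairs, whether or not the conditions used are linear. In Section 4.3 we obtain the same hardness for linear actions, in direct contrast with [3], and for an elliptic orbit of a single group $U(N,N)$.

These theorems are obstructions. They fall short of a multiplicity formula for arbitrary non-admissible restrictions, and we do not prove one. For regular orbits our ambient groups are not simple, and the complexity of Horn's problem for $SU(p,q)$ is left open.

The proofs rest on He's theorem. In it we find a line of orbits of $H$ that meets the image of the moment map in two disjoint segments. The centre of $H$ then behaves as a binary variable. We combine such variables by the standard encoding of disjunctions in integer programming [1].

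## 2. Restriction from $SU(2,2)$ to $H$

### 2.1 Elliptic orbits

Let $V=\mathbb C^4$ carry a Hermitian form of signature $(2,2)$, linear in the first variable. Fix $e_0$ with $\langle e_0,e_0\rangle=1$, and put $V_1=e_0^\perp$. Then $U(V_1)=U(1,2)$.

Through the trace form, $\mathfrak u(V)^*$ is the space of self-adjoint operators on $V$, and $\mathfrak{su}(V)^*$ is its quotient by the scalars. The projection to $\mathfrak u(V_1)^*$ sends an operator $A$ to its compression $B$ to $V_1$.

A regular elliptic orbit is specified by distinct real eigenvalues, each carrying the sign of the form on its eigenline. We use two families:

- $\mathcal O(\chi)\subset\mathfrak u(V)^*$, with eigenvalues $\chi_1>\chi_2>\chi_3>\chi_4$ and signs $(+,-,+,-)$;
- $\mathcal O_1(\eta)\subset\mathfrak u(V_1)^*$, with eigenvalues $\eta_1>\eta_2>\eta_3$ and signs $(+,-,-)$.

They are admissible when $\chi\in(\frac12+\mathbb Z)^4$ and $\eta\in\mathbb Z^3$, respectively. We write $D(\chi)$ and $D_1(\eta)$ for the corresponding discrete series.

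### 2.2 Projection of orbits

**Lemma 2.1.** *Let $B\in\mathcal O_1(\eta)$. There is an $A\in\mathcal O(\chi)$ with compression $B$ if and only if $\eta_3\le\chi_4$ and*
$$[\eta_2,\eta_1]\subset[\chi_2,\chi_1]\quad\text{or}\quad[\eta_2,\eta_1]\subset[\chi_4,\chi_3].\tag{1}$$
*In that case these operators $A$ form one orbit of the torus of $U(V_1)$ that centralizes $B$.*

**Proof.** Choose an eigenbasis $e_1,e_2,e_3$ of $B$ with $\langle e_j,e_j\rangle=\epsilon_j$, where $\epsilon=(1,-1,-1)$. The self-adjoint operators with compression $B$ are given by
$$Ae_0=c\,e_0+\sum_jv_je_j,\qquad Ae_j=\eta_je_j+\epsilon_j\bar v_je_0,$$
with $c\in\mathbb R$ and $v_j\in\mathbb C$. Put $P(z)=\prod(z-\chi_i)$ and $Q(z)=\prod(z-\eta_j)$. We have
$$\det(z-A)=Q(z)\Big(z-c-\sum_j\frac{\epsilon_j|v_j|^2}{z-\eta_j}\Big).$$
This polynomial equals $P$ exactly when
$$c=\sum\chi_i-\sum\eta_j,\qquad |v_j|^2=-\epsilon_j\frac{P(\eta_j)}{Q'(\eta_j)}.\tag{2}$$
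The numbers $\epsilon_jQ'(\eta_j)$ have signs $(+,+,-)$. So (2) can be solved if and only if
$$P(\eta_1)\le0,\qquad P(\eta_2)\le0,\qquad P(\eta_3)\ge0.\tag{3}$$
The solutions then form one torus orbit.

Let $A$ be a solution. Its eigenvalues are real and distinct, so it has an orthogonal eigenbasis $f_i$ with $\langle f_i,f_i\rangle=z_i\in\{\pm1\}$. Cramer's rule gives $\langle(z-A)^{-1}e_0,e_0\rangle=Q(z)/P(z)$. Taking residues,
$$Q(\chi_i)=z_i\,P'(\chi_i)\,|\langle e_0,f_i\rangle|^2.\tag{4}$$
The signs of the $P'(\chi_i)$ are $(+,-,+,-)$. If $\chi_i=\eta_j$, then $v_j=0$ by (2). In that case $e_j$ is an eigenvector of $A$, and $z_i=\epsilon_j$.

Suppose that $A\in\mathcal O(\chi)$. By (4), $Q(\chi_i)\ge0$ for all $i$. Hence $\eta_3\le\chi_4$, and no $\chi_i$ lies in $(\eta_2,\eta_1)$. Thus $P$ has constant sign on $(\eta_2,\eta_1)$.

If that sign were positive, (3) would make both endpoints roots of $P$. This forces $\eta_1=\chi_2$ and $\eta_2=\chi_3$. Then $z_2=\epsilon_1=1$, which is false. So the sign is negative, and this is (1).

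Conversely, assume (1) and $\eta_3\le\chi_4$. Then (3) holds, and $Q(\chi_i)\ge0$ for all $i$. If $Q(\chi_i)>0$, formula (4) gives the required sign $z_i$. The only possible coincidences of eigenvalues are
$$\eta_1\in\{\chi_1,\chi_3\},\qquad \eta_2\in\{\chi_2,\chi_4\},\qquad \eta_3=\chi_4 .$$
In each of them $z_i=\epsilon_j$ is also the required sign. $\square$

### 2.3 Restriction of discrete series

We use the following theorem. Write the signs of a Harish-Chandra parameter of $U(p,q)$ as $+,-$, and those of a parameter of $U(p-1,q)$ as $\oplus,\ominus$.

**Theorem 2.2 (He [7]).** *The discrete spectrum of the restriction of a discrete series of $U(p,q)$ to $U(p-1,q)$ is a multiplicity-free sum of discrete series. A given one occurs if and only if, when the two parameters are merged in decreasing order, the signs alternate between the sets $\{+,\ominus\}$ and $\{-,\oplus\}$.*

The alternation condition is equivalent to the list of eight allowed adjacent pairs given in [7].

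**Corollary 2.3.** *The representation $D_1(\eta)$ occurs in $D(\chi)$ if and only if $\eta_3<\chi_4$ and (1) holds. Its multiplicity is then one.*

**Proof.** We must merge $(+,-,+,-)$ with $(\oplus,\ominus,\ominus)$. Four of these signs belong to $\{+,\ominus\}$, so they occupy the odd positions. The sign $\oplus$ precedes both signs $\ominus$, so it stands in position 2 or 4. The two possibilities are
$$(+,\oplus,\ominus,-,+,-,\ominus),\qquad(+,-,+,\oplus,\ominus,-,\ominus).$$
These are the two cases of (1), each with $\eta_3<\chi_4$. No $\eta_j$ equals a $\chi_i$, because $\chi_i-\eta_j\in\frac12+\mathbb Z$. $\square$

### 2.4 Two segments

**Definition 2.4.** A *double segment* is a set $I=[a,b]\cup[c,d]$, where $a,b,c,d$ are integers with $a<b$, $\;b+2\le c$ and $c<d$.

To such a set we attach
$$\chi=(d+1,\;c,\;b+1,\;a),\qquad \eta(u)=(u+1,\;u,\;u-d-1+a)\quad(u\in\mathbb R).$$
Let $\mathcal R_I\subset\mathfrak{su}(V)^*$ be the image of $\mathcal O(\chi)$. We identify these two orbits. All the orbits $k\mathcal R_I$, for $k\ge1$, are admissible for $SU(2,2)$.

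Fix an orthogonal basis of $V_1$ with signs $(+,-,-)$. Let $q_I(u)\in\mathfrak h^*$ be the restriction of the diagonal operator that has eigenvalues $\eta(u)$ on $V_1$ and has trace $\sum\chi_i$ on $V$. Put $\mathcal Q_I(u)=Hq_I(u)$.

The restriction $s_I$ of $q_I(u)$ to $\mathfrak s$ is regular and independent of $u$. The circle $Z$ consists of the elements that act by $t^{-3}$ on $e_0$ and by $t$ on $V_1$. The value of $q_I(u)$ on its generator is
$$4\sum\eta_j(u)-3\sum\chi_i=12u+\kappa_I,\tag{5}$$
where $\kappa_I$ is a constant. Thus the $q_I(u)$ are all the elements of $\mathfrak h^*$ that lie over $s_I$.

Let $\delta_k$ be the discrete series of $S$ attached to $ks_I$. The orbit $k\mathcal Q_I(u)$ is admissible for $H$ when $ku\in\frac12+\mathbb Z$.

**Proposition 2.5.**

1. *The set $N_I$ of elements of $\mathcal R_I$ whose restriction to $\mathfrak s$ equals $s_I$ is compact. The function $u$ maps it onto $I$, with connected fibres.*
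2. *For $k\ge1$, the $\delta_k$-isotypic subspace of $\pi_{k\mathcal R_I}|_S$ is, as a representation of $H$,*
$$\bigoplus_{u\in I,\ ku\in\frac12+\mathbb Z}\pi_{k\mathcal Q_I(u)} .$$

**Proof.** An element of $\mathcal R_I$ belongs to $N_I$ exactly when its compression is diagonal with eigenvalues $\eta(u)$ for some $u$. For these eigenvalues, condition (1) says that $u\in I$. It implies $\eta_3(u)\le a-1<\chi_4$. Lemma 2.1 now gives the image of $u$ and the connectedness of its fibres. The set $N_I$ is closed, and it is bounded by (2).

For the second point, $\pi_{k\mathcal R_I}$ is the restriction of $D(k\chi+\frac12)$, where $\frac12$ is added to every entry. The groups $H$ and $U(V_1)$ generate the same group together with the centre of $U(V)$. They therefore have the same invariant subspaces in this representation.

Decompose the $\delta_k$-isotypic subspace under the compact centre of $U(V_1)$. It becomes a sum of discrete series that restrict to $\delta_k$. These are the representations $D_1(k\eta(u)+\frac12)$ with $ku\in\frac12+\mathbb Z$. By Corollary 2.3, such a representation occurs exactly when $u\in I$, and then once.

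The central characters of $D(\cdot)$ and $D_1(\cdot)$ are the sums of the entries of their parameters. The weight of $Z$ on this summand is therefore $k(12u+\kappa_I)$. By (5), the summand is $\pi_{k\mathcal Q_I(u)}$. $\square$

## 3. Reduction by a torus

Fix double segments $I_1,\dots,I_n$ and an integer matrix $M$ with $n$ columns. Put
$$G'=SU(2,2)^n,\qquad G=G_M,\qquad \mathcal O'=\mathcal R_{I_1}\times\dots\times\mathcal R_{I_n}.$$

For $v\in\mathbb R^n$, let $\mu_v\in\mathfrak g^*$ be the restriction of $(q_{I_1}(v_1),\dots,q_{I_n}(v_n))$. All the $\mu_v$ have the same component in $(\mathfrak s^n)^*$. They are thus regular elliptic and lie in one chamber. Formula (5) gives
$$\mu_u=\mu_v\iff Mu=Mv.\tag{6}$$

Set $\mathcal O(v)=G\mu_v$ and
$$\Pi(v)=\{u\in I_1\times\dots\times I_n:\ Mu=Mv\}.$$
The product of the $I_j$ is a disjoint union of $2^n$ compact boxes.

**Proposition 3.1.**

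1. *The space $\mathcal O'/\!\!/\mathcal O(v)$ is compact. Its connected components correspond bijectively to the boxes that meet $\Pi(v)$. In particular, it is empty exactly when $\Pi(v)$ is empty.*
2. *If $kv\in(\frac12+\mathbb Z)^n$, then $k\mathcal O(v)$ is admissible and*
$$[\pi_{k\mathcal O(v)}:\pi_{k\mathcal O'}]=\#\{u\in\Pi(v):\ ku\in(\tfrac12+\mathbb Z)^n\}.\tag{7}$$

**Proof.** The reduced space equals $\Phi^{-1}(\mu_v)/G_{\mu_v}$, and $G_{\mu_v}$ is a compact torus. By (6), $\Phi^{-1}(\mu_v)$ is the inverse image of $\Pi(v)$ under
$$N_{I_1}\times\dots\times N_{I_n}\longrightarrow I_1\times\dots\times I_n .$$
By Proposition 2.5, this is a continuous surjection of compact spaces with connected fibres. So $\Phi^{-1}(\mu_v)$ is compact and has the same components as $\Pi(v)$. Dividing by a torus does not change the set of components. Each box meets $\Pi(v)$ in a convex set, which proves the first point.

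The groups $G$ and $H^n$ have the same derived group $S^n$. A discrete series of $H^n$ therefore remains irreducible on $G$, where it is attached to the projected orbit. This proves that $k\mathcal O(v)$ is admissible.

Every copy of $\pi_{k\mathcal O(v)}$ in $\pi_{k\mathcal O'}$ lies in the isotypic subspace of its restriction to $S^n$. That subspace is the tensor product of the $n$ isotypic subspaces described in Proposition 2.5. As a representation of $G$, it equals
$$\bigoplus_{u\in\prod I_j,\ ku\in(\frac12+\mathbb Z)^n}\pi_{k\mathcal O(u)} .$$
Formula (7) follows from (6). $\square$

**Example 3.2.** Take $M=(1,\dots,1)$, so that $G$ is $SU(1,2)^n$ times the diagonal circle. Let $L=2n$ and
$$I_j=[0,1]\cup[2^{j-1}L,\;2^{j-1}L+1].$$
Then $\mathcal O(v)$ lies in the image of $\Phi$ exactly when
$$\sum_jv_j\in\bigcup_{m=0}^{2^n-1}[mL,\;mL+n].$$
A single line thus meets the image in $2^n$ disjoint segments.

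## 4. Proofs of the main theorems

### 4.1 Proof of Theorem 1.1

By repeating a polytope if necessary, we may assume that $r$ is odd. Write
$$P_j=\{x:\ \ell_{ji}(x)\ge0\ \text{ for all }i\},$$
with finitely many non-constant affine forms $\ell_{ji}$ that have integer coefficients. The interior of $P_j$ is defined by the strict inequalities.

Choose an integer $R$ such that $|\ell_{ji}|\le R$ on $\bigcup P_j$ for all $j,i$. Put
$$D=R+r+2,\qquad C=(r-1)(D+1),\qquad N=R+D+C+2 .$$
We introduce one factor $SU(2,2)$ for each of the following variables:
$$u_j\in[-1,0]\cup[D,D+1]\quad(1\le j\le r),\qquad s_{ji},\ w\in[0,N]\cup[N+2,N+3].$$
Let $M$ be the matrix of the left-hand sides of the system
$$s_{ji}-u_j=\ell_{ji}(x)\quad\text{for all }j,i,\qquad\qquad w+\sum_ju_j=C.\tag{8}$$
Let $y(x)$ be the vector of right-hand sides.

The columns of the variables $s_{ji}$ and $w$ form an identity matrix. We may therefore choose an affine map $v(x)$ with $Mv(x)=y(x)$, and we put $\mu(x)=\mu_{v(x)}$. Since $P_1$ is bounded, $y$ is injective. So is $\mu$, by (6). The set $\Pi(v(x))$ consists of the solutions of (8) in the prescribed double segments.

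*Necessity.* Suppose that (8) has a solution. If all $u_j\ge D$, then
$$C\ge\sum_ju_j\ge rD>C,$$
which is impossible. Hence $u_j\le0$ for some $j$. For this $j$ and every $i$,
$$\ell_{ji}(x)=s_{ji}-u_j\ge0.\tag{9}$$
So $x\in P_j$.

*Sufficiency.* Let $x\in P_j$. Take $u_j=0$ and $u_{j'}=D$ for $j'\ne j$. The system (8) then determines the other variables. They all lie in $[0,N]$, and in particular $w=r-1$. Proposition 3.1 now proves the first point of the theorem.

*Admissibility.* Let $x\in\frac1k\mathbb Z^d$, so that $ky(x)$ is an integer vector. Each row of $M$ has even sum, because $r$ is odd. Also, $M$ contains an identity matrix. Hence $ky(x)\in M(\frac12+\mathbb Z)^n$.

By (6), we may replace $v(x)$ by a vector $v$ with $kv\in(\frac12+\mathbb Z)^n$. Proposition 3.1 shows that $k\mathcal O_x$ is admissible. It also shows that the multiplicity is the finite number of solutions of (8) whose coordinates all lie in $\frac1k(\frac12+\mathbb Z)$.

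*Occurrence.* For such a solution, $s_{ji}>0$. The inequalities (9) are then strict, so $x$ is interior to $P_j$.

Conversely, let $x$ be interior to $P_j$. Then $\ell_{ji}(x)\ge1/k$ for all $i$. Take
$$u_j=-\frac1{2k},\qquad u_{j'}=D+\frac1{2k}\quad(j'\ne j).$$
The resulting $s_{j'i}$, including those with $j'=j$, lie in $(0,N]$ and in $\frac1k(\frac12+\mathbb Z)$. The same is true of
$$w=(r-1)-\frac{r-2}{2k},$$
since $r$ is odd. This is a solution of the required kind, and the second point follows. $\square$

### 4.2 Proof of Theorem 1.2

Take
$$I=[0,1]\cup[3,4],\qquad\mathcal R=\mathcal R_I,\qquad\mathcal Q=\mathcal Q_I(\tfrac32).$$
Thus $\mathcal R$ has eigenvalues $(5,3,2,0)$, and $\mathcal O_M=\mathcal O(v)$ with $v=(\frac32,\dots,\frac32)$.

Both problems belong to NP, by Proposition 3.1. For the first, a certificate is a box that meets $\Pi(v)$, and this can be checked by linear programming. For the second, a certificate is a vector $u\in\{\frac12,\frac72\}^n$ with $Mu=Mv$.

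For hardness we use *positive one-in-three satisfiability*, which is NP-complete [16], [6, problem LO4]. An instance is a list of three-element subsets of $\{1,\dots,n\}$. The question is whether some $\varepsilon\in\{0,1\}^n$ has exactly one coordinate equal to $1$ in each subset. Let $M$ be the incidence matrix of the instance.

Write $u\in I^n$ as $u=3\varepsilon+\theta$, with $\varepsilon\in\{0,1\}^n$ and $\theta\in[0,1]^n$. The equation of $\Pi(v)$ attached to a subset $J$ is
$$3\sum_{j\in J}\varepsilon_j+\sum_{j\in J}\theta_j=\frac92 .$$
The second sum lies in $[0,3]$, so the equation forces $\sum_{j\in J}\varepsilon_j=1$. Conversely, if $\varepsilon$ solves the instance, then $\theta=(\frac12,\dots,\frac12)$ satisfies all these equations. This is the only point of the box indexed by $\varepsilon$ that has half-integral coordinates.

Proposition 3.1 therefore gives
$$[\pi_{\mathcal O_M}:\pi_{\mathcal R^n}]=\#\{\text{components of }\mathcal R^n/\!\!/\mathcal O_M\}=\#\{\text{solutions of the instance}\}.$$
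Hence both problems are NP-hard. $\square$

The hardness also holds for the fixed sequence of pairs of Example 3.2, when the orbits are given in binary. Given positive integers $a_1,\dots,a_n,b$, take $L=2n$ and $I_j=[0,1]\cup[La_j,La_j+1]$. Choose $v\in(\frac12+\mathbb Z)^n$ with $\sum v_j=Lb+\frac n2$. The same computation shows that the multiplicity and the number of components both count the subsets of the $a_j$ with sum $b$.

### 4.3 Linear actions and simple groups

**Corollary 4.1.** *It is NP-hard to decide whether a given elliptic orbit of a reductive group $L$ lies in the image of the moment map, in each of the following cases:*

1. *a linear action of $L$ on a Hermitian space of signature $(N,N)$;*
2. *the action of $L$, through a homomorphism to $U(N,N)$, on an elliptic orbit of rank one operators.*

**Proof.** Give $W=\operatorname{End}(V)$ the Hermitian form $\operatorname{tr}(Y^\dagger X)$, where $\dagger$ is the adjoint for the form on $V$. It has signature $(8,8)$. The group $U(V)\times U(V)$ acts by $X\mapsto gXh^{-1}$, with moment map
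$$X\longmapsto(XX^\dagger,\,-X^\dagger X).$$

Let $\widetilde{\mathcal R}=\mathcal O(6,4,3,1)$. Its image in $\mathfrak{su}(V)^*$ is $\mathcal R$. Suppose that $X^\dagger X\in\widetilde{\mathcal R}$, and let $f$ be an eigenvector with eigenvalue $t>0$. Then $Xf$ is an eigenvector of $XX^\dagger$ with eigenvalue $t$, and
$$\langle Xf,Xf\rangle=t\langle f,f\rangle .$$
So $XX^\dagger\in\widetilde{\mathcal R}$. Conversely, every $A\in\widetilde{\mathcal R}$ equals $XX^\dagger=X^\dagger X$ for $X=A^{1/2}$.

Let $L=G_M\times U(V)^n$ act on $W^n$. By the preceding paragraph, the orbit
$$\mathcal O_M\times(-\widetilde{\mathcal R})^n$$
lies in the image of the moment map exactly when $\mathcal O_M$ lies in the projection of $\mathcal R^n$. Theorem 1.2 gives the first point, with $N=8n$.

Every $\xi\in W^n$ that maps to this orbit satisfies $\langle\xi,\xi\rangle=14n$. By Witt's theorem, the operators $\langle\,\cdot\,,\xi\rangle\,\xi$ with $\langle\xi,\xi\rangle=14n$ form one elliptic orbit of $U(8n,8n)$. On these vectors the moment map of $L$ factors through that orbit. This proves the second point. $\square$
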